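# SHARP COMPARISON OF THE PATH INTEGRAL FOR FERMIONS IN CARTESIAN AND SPHERICAL COORDINATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of a Dirac gas, computed in spherical coordinates inside a cavity with MIT bag walls, is compared with its Cartesian counterpart at finite volume. For a flat ball in any dimension $d\ge3$, we prove that it lies between the Dirichlet Klein–Gordon value and the Cartesian value, for every radius $R$, mass, temperature, and chemical potential. The three logarithms agree up to an explicit relative error of order $1/R$. The upper bound is a Berezin–Li–Yau inequality, with the sharp constant, for the bag Dirac operator. For massless fermions at zero chemical potential, the bound on the partition function extends to every static, spherically symmetric four-dimensional spacetime. In particular, the semiclassical brick-wall free energy is a lower bound on the exact one. Both results rest on a sharp Lieb–Thirring inequality for the radial Dirac system.

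*Keywords:* Dirac fermion field; finite-temperature field theory; MIT bag; brick wall; semiclassical inequalities.

## I. INTRODUCTION

In this paper we determine how the spherical and Cartesian evaluations of the fermion path integral are related in a finite cavity, in both flat and curved spacetime. The starting point is the work of Camblong and Ordóñez [1], which was motivated by 't Hooft's brick-wall model [2]. They expanded a free Dirac field in spinor harmonics and, by shifting the angular-momentum index, rearranged its determinant into the squared Klein–Gordon determinant found in Cartesian coordinates. Their identity holds in infinite flat space and relates divergent products. It does not say how the finite quantities compare, or what survives in a gravitational field.

Two lines of work bear on these questions. Renormalized sums of radial determinants have been related to the full determinant of the same operator [3–5]. For fermions in an MIT bag [6], finite-size corrections have been studied through asymptotic expansions and numerical mode sums [7–9], and in static spacetimes the optical volume is known to govern the high-temperature limit [10]. These results do not give a comparison valid at every size and temperature.

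For the Dirichlet Laplacian such a comparison is the inequality of Berezin [11] and Li and Yau [12], and on balls even Pólya's conjecture is known [13]. The proofs in Refs. [11,12] extend the eigenfunctions by zero, which is not possible for bag spinors because they do not vanish at the wall. Moreover, the surface term in the density of states is absent for massless fermions [8], so the sign is decided by the smaller curvature term. To our knowledge, no inequality of this kind with the sharp constant has been proved for the bag operator.

Our main tool is an inequality of Lieb–Thirring type [14] for the Zakharov–Shabat system [15], to which the radial Dirac equation reduces. The bound on the first moment of its eigenvalues follows from a classical trace formula, and was applied to spheres of revolution by Taimanov [16]. The number of modes at fixed angular momentum was studied in Ref. [17]. Three space dimensions require the second moment, for which the Schrödinger analogue is false with the semiclassical constant [14,18]. We show that for the Dirac system it is true, by adapting the commutation method of Benguria and Loss [19] and the integration over a cutoff of Aizenman and Lieb [20].

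We first set up the partition functions and state the inequalities. We then bound the number of radial modes for continuous angular momentum, and finally restore the discrete sum, in flat and in curved spacetime.

## II. THE FERMION PROBLEM IN A SPHERICAL CAVITY: PARTITION FUNCTIONS AND MAIN INEQUALITIES

Consider a Dirac field of mass $m\ge0$, with $N=2^{\lfloor (d+1)/2\rfloor}$ components, in a ball of radius $R$ and volume $V$ in $\mathbb R^d$, $d\ge3$. The Hamiltonian and the bag condition are

$$
H=-i\boldsymbol\alpha\cdot\boldsymbol\nabla+m\gamma^0,\qquad -i\gamma^0\,\boldsymbol\alpha\cdot\mathbf n\;\psi=\psi\quad\text{on the wall},\tag{1}
$$

where $\mathbf n$ is the outward normal. On $H^1$ spinors obeying this condition, $H$ is self-adjoint with discrete spectrum [21]. The spectrum is symmetric about zero (App. A).

The path integral over antiperiodic fields gives $\prod_n\det(-i\omega_n+H-\mu)$, with $\omega_n=(2n+1)\pi/\beta$ and $\beta=1/T$. Performing the Matsubara product and discarding the zero-point energy leaves the thermal partition function

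$$
\ln Z=\operatorname{Tr}\Phi(H^2),\qquad \Phi(\lambda)=\frac12\sum_\pm\ln\left(1+e^{-\beta(\sqrt\lambda\pm\mu)}\right).\tag{2}
$$

The Cartesian and Klein–Gordon expressions are

$$
\ln Z_{\rm C}=NV\!\int\!\frac{d^dp}{(2\pi)^d}\,\Phi(\mathbf p^2+m^2),\qquad \ln Z_{\rm KG}=N\operatorname{Tr}\Phi(-\Delta_{\rm D}+m^2),\tag{3}
$$

where $\Delta_{\rm D}$ is the Dirichlet Laplacian of the ball. For $d=3$ and $\mu=0$, $Z_{\rm KG}$ is the thermal part of $\det^2(\square_E+m^2)$ with fermionic frequencies. Thus $Z$, $Z_{\rm KG}$, and $Z_{\rm C}$ are finite-volume versions of the three quantities identified in Ref. [1].

**First result.** *For all $d\ge3$, $R>0$, $m\ge0$, and $\Lambda>0$,*

$$
\operatorname{Tr}(\Lambda-H^2)_+\le NV\!\int\!\frac{d^dp}{(2\pi)^d}\,(\Lambda-\mathbf p^2-m^2)_+ ,\tag{4}
$$

*where $t_+=\max(t,0)$. For all $\beta>0$ and real $\mu$, with $C_d=2d\sqrt{(d+2)/3}$,*

$$
\ln Z_{\rm C}-\frac{C_d}{R}\,NV\!\int\!\frac{d^dp}{(2\pi)^d}\,\frac{\Phi(\mathbf p^2+m^2)}{|\mathbf p|}\;\le\;\ln Z_{\rm KG}\;\le\;\ln Z\;\le\;\ln Z_{\rm C}.\tag{5}
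$$

The equivalence of Ref. [1] follows on dividing by $V$ and letting $R\to\infty$. The same limit shows that the constant in Eq. (4) cannot be lowered.

Next, write a static, spherically symmetric metric as

$$
ds^2=f(x)\left[dt^2-dx^2-a(x)^2\,d\Omega^2\right],\qquad 0\le x\le\ell<\infty ,\tag{6}
$$

with smooth $f>0$ and smooth $a$. The cavity is either a *shell*, with $a>0$ and bag walls at both ends, or a *ball*, with a wall at $x=\ell$ and a regular center. In the latter case $a=x+O(x^2)$ at $x=0$, and $a>0$ elsewhere.

**Second result.** *For $d=3$ and $m=\mu=0$, in every such cavity and at every temperature $T$ conjugate to $t$,*

$$
\ln Z\le\frac{7\pi^2}{180}\,T^3\,V_{\rm opt},\qquad V_{\rm opt}=4\pi\int_0^\ell a^2\,dx .\tag{7}
$$

The right-hand side is the Cartesian value of $\ln Z$ per unit volume at the local temperature $T/\sqrt f$, integrated over the proper volume. No curvature condition is imposed. The constant is optimal by Eq. (5).

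## III. PATH INTEGRAL IN SPHERICAL COORDINATES: A SHARP BOUND ON THE NUMBER OF RADIAL MODES

Let $H_0$ denote the massless Hamiltonian in a ball, flat or curved. As shown in App. A, the two parities combine into a single radial problem when $a$ is reflected across the wall. In the coordinate $y$ defined by $dy=dx/a$, which then covers the real line, this problem is

$$
u'=\kappa u-qv,\qquad v'=qu-\kappa v,\qquad q(y)=E\,a(y).\tag{8}
$$

Let $E_1(\kappa)<E_2(\kappa)<\cdots$ be the positive energies at which there is a nonzero bounded solution. Then, for any $\varphi\ge0$,

$$
\operatorname{Tr}\varphi(H_0^2)=N\sum_{l=0}^\infty g_l\sum_i\varphi\big(E_i(\kappa_l)^2\big),\qquad \kappa_l=l+\frac{d-1}2,\qquad g_l=\binom{l+d-2}{l}.\tag{9}
$$

We study Eq. (8) for all real $\kappa>0$ and for any *profile* $a(y)$. By this we mean a bounded integrable function that is positive on an interval, finite or infinite, and zero elsewhere. Bounded solutions satisfy $v=(\kappa+\partial_y)^{-1}qu$ and $u=(\kappa-\partial_y)^{-1}qv$. Hence the numbers $1/E_i(\kappa)$ are the singular values of the Hilbert–Schmidt operator with kernel

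$$
K_\kappa(y,y')=\sqrt{a(y)}\;e^{-\kappa(y-y')}\,\mathbb 1_{y>y'}\sqrt{a(y')},\qquad \|K_\kappa\|\le\frac{\sup a}{\kappa}.\tag{10}
$$

Define the number of modes $n(\kappa,E)=\#\{i:E_i(\kappa)<E\}$.

If $a$ is truncated to growing finite intervals, the singular values increase to their limits, and so does $n$. For the estimates on $n$ we may therefore assume that the support of $a$ is $[0,b]$. The boundary conditions are then $v(0)=u(b)=0$. The polar angle of $(u,v)$ obeys

$$
\theta'=q-\kappa\sin2\theta ,\tag{11}
$$

and for $\theta(0)=0$ the value $\theta(b)$ increases with $E$. It equals $(i-\frac12)\pi$ at $E=E_i$.

We now prove that, for every $c>0$,

$$
\int_c^\infty\sqrt{1-\frac{c^2}{\kappa^2}}\;n(\kappa,E)\,d\kappa\le\frac14\int(q-c)_+^2\,dy .\tag{12}
$$

For this purpose, allow $q$ to be any bounded real measurable function on $[0,b]$. For $\kappa>c$, let $\vartheta_\kappa=\frac12\arcsin(c/\kappa)\in(0,\pi/4)$. Consider the following condition on Eq. (11), for $j=1,2,\dots$:

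$$
\text{the solution with }\theta(0)=\vartheta_\kappa\text{ satisfies }\theta(b)\ge\left(j-\tfrac12\right)\pi-\vartheta_\kappa .\tag{13}
$$

Let $k_j(q)$ be the supremum of the $\kappa>c$ for which it holds, with $k_j=c$ if there are none. This is finite, because $\theta$ cannot reach $\pi/4$ when $\kappa>\sup q$. By the comparison principle for first-order equations, $n(\kappa,E)\ge j$ implies condition (13), and so $\kappa\le k_j$. Thus Eq. (12) follows if, for every $J$,

$$
\sum_{j=1}^JG(k_j)\le\frac14\int_0^b(q-c)_+^2\,dy,\qquad G(k)=\int_c^k\!\sqrt{1-\frac{c^2}{\kappa^2}}\,d\kappa=\sqrt{k^2-c^2}-c\arccos\frac ck .\tag{14}
$$

We use induction on $J$, for all $q$ at once; the case $J=0$ is trivial. Replacing $q$ by $\max(q,c)$ does not lower any $k_j$ and leaves the right-hand side unchanged, so we assume $q\ge c$. We also assume $k=k_1>c$, since otherwise the sum vanishes.

By continuity, condition (13) with $j=1$ holds with equality at $\kappa=k$. The corresponding solution $\chi$ therefore runs from $\chi(0)=\vartheta_k$ to $\chi(b)=\pi/2-\vartheta_k$, and $q=k\sin2\chi+\chi'$. Define a new potential $\hat q=k\sin2\chi-\chi'$. Since $q\ge c$,

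$$
\frac14\int_0^b\left[(q-c)_+^2-(\hat q-c)_+^2\right]dy\ge\frac14\int_0^b\left[(q-c)^2-(\hat q-c)^2\right]dy=\int_0^b(k\sin2\chi-c)\,\chi'\,dy=G(k).\tag{15}
$$

The induction is complete once we show that

$$
k_j(\hat q)\ge k_{j+1}(q),\qquad j\ge1.\tag{16}
$$

The two potentials are related by the standard Darboux transformation [22], which we verify directly. Equation (8) reads $\psi'=(\kappa\sigma_3+q\epsilon)\psi$, with $\psi=(u,v)^{\mathsf T}$ and $\epsilon=-i\sigma_2$. The reflection $S=\sigma_3\cos2\chi+\sigma_1\sin2\chi$ obeys

$$
S'=2\chi'\epsilon S,\qquad S\epsilon=-\epsilon S,\qquad [S,\sigma_3]=2\epsilon\sin2\chi .
$$

These relations give

$$
kS'+(kS-\kappa)(\kappa\sigma_3+q\epsilon)=(\kappa\sigma_3-\hat q\epsilon)(kS-\kappa).
$$

Hence $\sigma_3(kS-\kappa)\psi$ solves Eq. (8) with potential $\hat q$.

For $c<\kappa<k$, the matrix $kS-\kappa$ has eigenvalues $k-\kappa$ and $-(k+\kappa)$ along the directions $\chi$ and $\chi+\pi/2$. The polar angle of the new solution is therefore

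$$
\hat\theta=\Psi(\theta-\chi)-\chi,\qquad \tan\Psi(\phi)=\frac{k+\kappa}{k-\kappa}\tan\phi ,
$$

where $\Psi$ is the continuous, odd, increasing branch, with $\Psi(\phi+\pi)=\Psi(\phi)+\pi$. From $\kappa\sin2\vartheta_\kappa=k\sin2\vartheta_k$ we obtain

$$
\frac{k+\kappa}{k-\kappa}=\frac{\tan(\vartheta_\kappa+\vartheta_k)}{\tan(\vartheta_\kappa-\vartheta_k)},\qquad\text{so that}\qquad\Psi(\vartheta_\kappa-\vartheta_k)=\vartheta_\kappa+\vartheta_k .
$$

Suppose that condition (13) holds for $q$ with index $j+1\ge2$. Then $\kappa<k$, and the last identity gives $\hat\theta(0)=\vartheta_\kappa$. At the other end,

$$
\hat\theta(b)\ge\Psi(j\pi-\vartheta_\kappa+\vartheta_k)-\frac\pi2+\vartheta_k=\left(j-\tfrac12\right)\pi-\vartheta_\kappa .
$$

This is condition (13) for $\hat q$ with index $j$. Equation (16) follows, and with it Eq. (12).

Equation (12) becomes an equality if $n$ is replaced by its semiclassical value $\pi^{-1}\int(q^2-\kappa^2)_+^{1/2}dy$, because

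$$
\int_c^q\sqrt{(\kappa^2-c^2)(q^2-\kappa^2)}\;\frac{d\kappa}{\kappa}=\frac\pi4(q-c)^2 .
$$

Multiplying by $c^{d-3}$ and integrating over $c>0$ turns the weight in Eq. (12) into a multiple of $\kappa^{d-2}$. This moment of $n$ is thus also bounded by its semiclassical value:

$$
\int_0^\infty\kappa^{d-2}\,n(\kappa,E)\,d\kappa\le\frac1\pi\int dy\int_0^{q}\kappa^{d-2}\sqrt{q^2-\kappa^2}\,d\kappa=\frac{(d-2)!\;E^d}{2^d\,\Gamma(\frac d2)\,\Gamma(\frac d2+1)}\int a^d\,dy .\tag{17}
$$

## IV. FLAT SPACETIME: ANGULAR-MOMENTUM SUM AND COMPARISON WITH CARTESIAN COORDINATES

The flat ball has profile $a=Re^{-|y|}$, so $\int a^d\,dy=2R^d/d$. The right-hand side of Eq. (17), divided by $(d-2)!$, is then

$$
\frac{(ER)^d}{2^d\,\Gamma(\frac d2+1)^2}=V\int_{|\mathbf p|<E}\frac{d^dp}{(2\pi)^d}.
$$

Set $F_\Lambda(\kappa)=\sum_i(\Lambda-E_i(\kappa)^2)_+$. Integration of Eq. (17) over $0<E^2<\Lambda$ gives

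$$
\frac1{(d-2)!}\int_0^\infty\kappa^{d-2}F_\Lambda(\kappa)\,d\kappa\le V\!\int\!\frac{d^dp}{(2\pi)^d}(\Lambda-\mathbf p^2)_+\equiv W(\Lambda).\tag{18}
$$

To replace the integral by the sum in Eq. (9), we show that $F_\Lambda$ is convex in $\kappa^2$. We use the recurrence between neighboring Bessel orders as an eigenvalue problem, an approach used for Bessel zeros by Ifantis and Siafarikas [23]. For the zeros of a single Bessel function, concavity in the order is due to Elbert [24].

Take $R=1$ by scaling. The regular solution of Eq. (8) is $\sqrt x\,\big(J_{\kappa-1/2}(Ex),\,J_{\kappa+1/2}(Ex)\big)$, and the wall condition is $v=\pm u$. The $E_i(\kappa)$ are thus the positive roots of

$$
J_{\kappa-1/2}(E)^2=J_{\kappa+1/2}(E)^2 .\tag{19}
$$

On $\ell^2(\mathbb Z+\frac12)$, define $(P\xi)_\nu=|\nu|\,\xi_\nu$ and $(C\xi)_\nu=\frac12(\xi_{\nu+1}+\xi_{\nu-1})$, and consider

$$
(P+\kappa)\,\xi=E\,C\xi ,\qquad E>0.\tag{20}
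$$

For $|\nu|\ge3/2$ this is the Bessel recurrence. Its square-summable solutions are $\xi_{\pm\nu}=B_\pm J_{\kappa+\nu}(E)$ for $\nu\ge1/2$. The two remaining equations are $B_\mp J_{\kappa+1/2}(E)=B_\pm J_{\kappa-1/2}(E)$. They have a nonzero solution exactly when Eq. (19) holds. That solution is unique up to a factor, since the two Bessel functions have no common positive zero. Hence the $1/E_i(\kappa)$ are the positive eigenvalues of the compact self-adjoint operator $(P+\kappa)^{-1/2}C(P+\kappa)^{-1/2}$.

Fix $\bar\kappa>0$, and take the first $j$ solutions of Eq. (20) at $\bar\kappa$, normalized by $\langle\xi^i,C\xi^{i'}\rangle=\delta_{ii'}$. The $j\times j$ matrices $\mathsf P=(\langle\xi^i,P\xi^{i'}\rangle)$ and $\mathsf X=(\langle\xi^i,\xi^{i'}\rangle)$ are positive. By the min-max principle, $E_i(\kappa)$ is at most the $i$th lowest eigenvalue of $\mathsf P+\kappa\mathsf X$. Therefore

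$$
\sum_{i=1}^jE_i(\kappa)^2\le\operatorname{tr}\mathsf P^2+2\kappa\operatorname{tr}\mathsf{PX}+\kappa^2\operatorname{tr}\mathsf X^2 ,\tag{21}
$$

with equality at $\kappa=\bar\kappa$. Since $\operatorname{tr}\mathsf{PX}\ge0$, the right-hand side is concave in $\kappa^2$. The left-hand side is an infimum of such functions, so it is concave in $\kappa^2$ too. It follows that

$$
F_\Lambda(\kappa)=\max_{j\ge0}\Big[j\Lambda-\sum_{i\le j}E_i(\kappa)^2\Big]
$$

is convex in $\kappa^2$. By Eq. (10) it vanishes for large $\kappa$. For every function with these two properties, App. B shows that

$$
\sum_{l=0}^\infty g_l\,F_\Lambda(\kappa_l)\le\frac1{(d-2)!}\int_0^\infty\kappa^{d-2}F_\Lambda(\kappa)\,d\kappa .\tag{22}
$$

Equations (9), (18), and (22) prove Eq. (4) for $m=0$.

For $m>0$, the cross term in $\|H\psi\|^2$ is the integral of $m\boldsymbol\nabla\cdot[\psi^\dagger(-i\gamma^0\boldsymbol\alpha)\psi]$. The bag condition then gives the known identity [21]

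$$
\|H\psi\|^2=\|H_0\psi\|^2+m^2\|\psi\|^2+m\oint|\psi|^2\,dS .\tag{23}
$$

Thus $H^2\ge H_0^2+m^2$, and Eq. (4) follows for all masses.

The function $\Phi$ is a convex decreasing function of $\sqrt\lambda$, hence convex in $\lambda$. Consequently

$$
\Phi(\lambda)=\int_0^\infty(\Lambda-\lambda)_+\,\Phi''(\Lambda)\,d\Lambda,\qquad\Phi''\ge0 ,\tag{24}
$$

and Eq. (4) yields $\ln Z\le\ln Z_{\rm C}$.

The lower bounds in Eq. (5) use standard variational arguments. Spinors that vanish at the wall obey Eq. (1) and have $\|H\psi\|^2=\|\boldsymbol\nabla\psi\|^2+m^2\|\psi\|^2$. The min-max principle then gives $\ln Z_{\rm KG}\le\ln Z$.

Finally, let $\eta=\min\{1,(R-|\mathbf x|)/\delta\}$ in the ball, with $\delta>0$. Then $\|\eta\|^2\ge V(1-2d\delta/3R)$ and $\|\boldsymbol\nabla\eta\|^2\le Vd/R\delta$. The trial density matrix $\eta\,\mathbb 1(\mathbf p^2<\Lambda)\,\eta$ lies between 0 and 1, so

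$$
\operatorname{Tr}(\Lambda+\Delta_{\rm D})_+\ge\int_{\mathbf p^2<\Lambda}\!\frac{d^dp}{(2\pi)^d}\Big[(\Lambda-\mathbf p^2)\|\eta\|^2-\|\boldsymbol\nabla\eta\|^2\Big]\ge W(\Lambda)\left[1-\frac dR\left(\frac{2\delta}3+\frac{d+2}{2\Lambda\delta}\right)\right].
$$

For the best $\delta$, the last bracket equals $1-C_d/(R\sqrt\Lambda)$. This is at least $1-C_d/(R|\mathbf p|)$ inside the integral defining $W(\Lambda)$. Integrating against $\Phi''(\Lambda+m^2)\,d\Lambda$ gives the first inequality in Eq. (5) and completes the proof of the first result.

## V. CURVED SPACETIME: THE LOCAL CARTESIAN FREE ENERGY AS AN EXACT BOUND

We now take $d=3$ and $m=\mu=0$, and set $T=1$ by rescaling $a$. Equation (9) becomes

$$
\ln Z=4\sum_{\kappa=1}^\infty\kappa F(\kappa),\qquad F(\kappa)=\sum_i\ln\left(1+e^{-E_i(\kappa)}\right)=\int_0^\infty\frac{n(\kappa,E)}{e^E+1}\,dE .
$$

We shall prove that, for every profile,

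$$
\sum_{\kappa=1}^\infty2\kappa F(\kappa)\le\int_0^\infty2\kappa F(\kappa)\,d\kappa\le\frac{7\pi^3}{180}\int a^3\,dy .\tag{25}
$$

The second inequality follows from Eq. (17) and $\int_0^\infty E^3dE/(e^E+1)=7\pi^4/120$. For the first, the Bessel recurrence is no longer available. We replace it with two properties that hold for all profiles.

The first property is convexity of a logarithmic mean. The operator $K_\kappa$ is analytic and bounded for $\operatorname{Re}\kappa>0$, and continuous up to the imaginary axis. Moreover, $K_{\kappa+is}=e^{-isy}K_\kappa e^{isy}$, so the norms of its exterior powers depend only on $\operatorname{Re}\kappa$. By Hadamard's three-lines theorem, $\|\wedge^jK_\kappa\|=(E_1\cdots E_j)^{-1}$ is log-convex in $\kappa$. Therefore

$$
L(\kappa,E)=\int_0^En(\kappa,E')\,\frac{dE'}{E'}=\max_{j\ge0}\,\ln\frac{E^j}{E_1\cdots E_j}\tag{26}
$$

is convex in $\kappa$. It is bounded by $E^2\|K_0\|_{\rm HS}^2$ and vanishes for $\kappa\ge E\sup a$.

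The second property is a minimal growth with energy. For each positive integer $k$,

$$
n\big(\kappa,(2k-1)E\big)\ge k\,n(\kappa,E).\tag{27}
$$

To prove it, let $\Theta(\theta)$ be continuous and piecewise linear, with $\Theta(0)=0$. Give it slope $2k-1$ where $\sin2\theta>0$ and slope 1 where $\sin2\theta<0$. On the first set, $\sin2\Theta\le(2k-1)\sin2\theta$. On the second, $\sin2\Theta=\sin2\theta$. If $\theta$ solves Eq. (11), then $\phi=\Theta(\theta)$ satisfies

$$
\phi'\le(2k-1)Ea-\kappa\sin2\phi
$$

almost everywhere. Since $\Theta\big((j-\frac12)\pi\big)=(kj-\frac12)\pi$, the comparison principle gives $E_{kj}\le(2k-1)E_j$. This proves Eq. (27).

To combine these properties, define

$$
Q[U]=\int_0^\infty2\kappa\,U\,d\kappa-\sum_{\kappa=1}^\infty2\kappa\,U(\kappa),\qquad I[U]=\int_0^{1/\sqrt{12}}2\kappa\,U\,d\kappa .
$$

For bounded convex $U(\kappa)$ vanishing at large $\kappa$, App. B gives

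$$
I[U]\le Q[U]\le5\,I[U].\tag{28}
$$

The function $w(E)=E/(e^E+1)$ rises to a maximum $w_*$ at $E=E_*$ and then decreases. Write $w=w_1-w_2$, where

$$
w_2=(w_*-w)\,\mathbb 1_{E<E_*},\qquad w_1=w+w_2 .
$$

Both functions are nonincreasing and tend to zero. Hence $F=F_1-F_2$, where

$$
F_r(\kappa)=\int_0^\infty n(\kappa,E)\,w_r(E)\,\frac{dE}E=\int_0^\infty L(\kappa,E)\,[-w_r'(E)]\,dE .
$$

Applying Eq. (28) to $L(\cdot,E)$ under these integrals, we obtain

$$
Q[F]\ge I[F_1-5F_2],\qquad F_1-5F_2=\int_0^\infty n(\kappa,E)\,\rho(E)\,dE,\qquad\rho=\frac{w-4w_2}E .\tag{29}
$$

It remains to show that $\int n\rho\,dE\ge0$ at each fixed $\kappa$.

Let $E_0<E_*$ solve $w(E_0)=4w_*/5$. Then $\rho$ is negative below $E_0$ and positive above it. Put

$$
A_-=\int_0^{E_0}E|\rho|\,dE,\qquad A_+=\int_{E_0}^\infty E\rho\,dE .
$$

Appendix C shows that $\rho$ increases to a single maximum $\rho_{\max}$ and then decreases, and that

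$$
A_+-\tfrac12E_0^2\,\rho_{\max}\ge2A_- .\tag{30}
$$

Fix $E<E_0$. For $E'\ge E_0$, Eq. (27) gives $n(\kappa,E')\ge\lfloor t+\frac12\rfloor\,n(\kappa,E)$, where $t=E'/2E$. As a function of $E'$, the difference $\lfloor t+\frac12\rfloor-t$ has the primitive $-E\operatorname{dist}(t,\mathbb Z)^2$, which lies in $[-E/4,0]$. Integrating by parts and using $\rho(E_0)=0$, we find

$$
\int_{E_0}^\infty n(\kappa,E')\,\rho(E')\,dE'\ge n(\kappa,E)\left(\frac{A_+}{2E}-\frac{E\rho_{\max}}4\right)\ge\frac{A_-}E\,n(\kappa,E).
$$

Now multiply by $E|\rho(E)|/A_-$ and integrate over $0<E<E_0$. The result is $\int_{E_0}^\infty n\rho\,dE\ge\int_0^{E_0}n|\rho|\,dE$. Thus $Q[F]\ge0$, and Eq. (25) holds.

For a ball, the reflected profile has $\int a^3dy=2\int_0^\ell a^2dx=V_{\rm opt}/2\pi$, so Eq. (25) is Eq. (7). The case of a shell is reduced to Eq. (25) in App. D. This completes the proof of the second result.

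## VI. CONCLUSIONS

At finite volume, the identity of Ref. [1] becomes the ordering $Z_{\rm KG}\le Z\le Z_{\rm C}$, with an explicit error, in every dimension $d\ge3$. Because the chemical potential is arbitrary, the ordering also covers the degenerate gas. Letting $\beta\to\infty$ and taking a Legendre transform in $\mu$ shows that any number of free fermions in a spherical bag have at least the energy of the Cartesian gas at the same density. Shell effects never reverse the sign of the finite-size energy.

The averaging over energy in Eq. (4) cannot be dropped. For $d=3$ and $m=0$ there are four states with $|E|R\simeq2.04$ [6], whereas the Cartesian count up to that energy is about $2.4$.

For the Schwarzschild metric, $f=1-2M/r$, $dx=dr/f$, and $a=r/\sqrt f$. With bag walls at $r_2>r_1>2M$, Eq. (7) gives for the free energy

$$
-T\ln Z\ge-\frac{7\pi^3}{45}\,T^4\int_{r_1}^{r_2}\frac{r^2\,dr}{(1-2M/r)^2}.\tag{31}
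$$

The right-hand side is the semiclassical brick-wall expression [2], with the factor $7/2$ appropriate to a massless Dirac field. It bounds the exact free energy for every temperature and every position of the walls, without a WKB or near-horizon approximation.

These results concern the thermal part of the determinant and say nothing about the Casimir energy. We have not treated nonspherical cavities, or nonzero mass and chemical potential in curved spacetime.

## APPENDIX A: SEPARATION OF VARIABLES AND REFLECTION ACROSS THE WALL

In the metric (6), extract the factor $f^{-d/4}a^{-(d-1)/2}$ from the spinor. The massless Hamiltonian becomes $-i\alpha_x\partial_x+\mathcal B/a$. The angular operator $\mathcal B$ anticommutes with $\alpha_x$ and $\gamma^0$, and is built from two copies of the Dirac operator on $S^{d-1}$. The latter has eigenvalues $\pm\kappa_l$, each of multiplicity $Ng_l/2$ [25].

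Expansion in its eigenspinors, which for $d=3$ are the harmonics of Ref. [1], gives the radial operators

$$
i\sigma_2\,\partial_x+\frac{\kappa_l}{a}\,\sigma_1\qquad\text{on }L^2(dx;\mathbb C^2).\tag{A1}
$$

Here $\alpha_x=-\sigma_2$ and $\gamma^0=\pm\sigma_3$, and each sign, or parity, occurs $Ng_l/2$ times. The bag condition reads $v=\pm u$ at $x=\ell$. For a shell it also requires $v=\mp u$ at $x=0$. Conjugation by $\sigma_3$ exchanges the parities and reverses the energy, also when $m\gamma^0$ is added. The spectrum is therefore symmetric.

Extend $a$ to $[0,2\ell]$ by $a(2\ell-x)=a(x)$. The operator (A1) then commutes with $\psi(x)\mapsto\sigma_1\psi(2\ell-x)$, and the even and odd subspaces reproduce the two parities. For a shell, the conditions at $x=0$ combine into $\psi(2\ell)=-\psi(0)$.

For a ball, $y=\int_\ell^x dx/a$ covers the real line, $a$ decays like $e^{-|y|}$, and the eigenvalue equation is Eq. (8). Solutions behave like $e^{\pm\kappa y}$ at infinity. Since $\kappa_l\ge1$, the normalizable solutions are exactly the bounded ones. Counting both signs of the energy gives Eq. (9).

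## APPENDIX B: SUMS AND INTEGRALS OVER ANGULAR MOMENTUM

A convex function of $\kappa^2$ that vanishes at large $\kappa$ is a positive superposition of the functions $(s-\kappa^2)_+$. It suffices to prove Eq. (22) for these. Let $J$ be the number of $l$ with $\kappa_l^2<s$; we may assume $J\ge1$. Set

$$
\nu=d-1,\qquad z=J+\frac{\nu-1}2,\qquad t^\nu=J(J+1)\cdots(J+\nu-1).
$$

Using $\kappa_l^2=l(l+\nu)+\nu^2/4$, the sums telescope:

$$
\sum_{l<J}g_l=\frac{t^\nu}{\nu!},\qquad\sum_{l<J}g_l\,\kappa_l^2=\frac{t^\nu\,(z^2-\frac14)}{(\nu+2)(\nu-1)!}.
$$

Since $t^{2\nu}=\prod_{i=0}^{\nu-1}\big[z^2-(i-\frac{\nu-1}2)^2\big]$, the arithmetic–geometric mean inequality gives $t^2\le z^2-(\nu^2-1)/12\le z^2-\frac14$. Therefore

$$
\sum_lg_l\,(s-\kappa_l^2)_+\le\int_0^t\frac{\kappa^{\nu-1}(s-\kappa^2)}{(\nu-1)!}\,d\kappa\le\int_0^\infty\frac{\kappa^{\nu-1}(s-\kappa^2)_+}{(\nu-1)!}\,d\kappa ,
$$

which is Eq. (22).

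Similarly, it suffices to prove Eq. (28) for $U=(c-\kappa)_+$. With $c_0=1/\sqrt{12}$ and $\delta=c-\lfloor c\rfloor-\frac12$, direct evaluation gives

$$
Q=\frac c{12}+\frac\delta6+\delta^2\Big(c-\frac{2\delta}3\Big),\qquad I=\begin{cases}c^3/3,&c\le c_0,\\[2pt] (c-2c_0/3)/12,&c\ge c_0.\end{cases}
$$

Note that $1/16<2c_0/3<1/5$.

For $c\ge1$ we have $c-2\delta/3\ge4/3$, and minimizing over $\delta$ gives $Q\ge(c-\frac1{16})/12\ge I$. Also $c/3-Q=(1-4\delta^2)(c/4-\delta/6)\ge0$, so $Q\le c/3\le5I$.

For $c\le1$ we have $Q=c^3/3\ge I$, with equality when $c\le c_0$. On $[c_0,1]$, $Q$ is convex and $I$ is linear, so $Q\le5I$ follows from its validity at the two endpoints.

## APPENDIX C: ELEMENTARY ESTIMATES FOR THE FERMI WEIGHT

The maximum of $w$ satisfies $E_*=1+w_*$ and $w_*e^{w_*}=1/e$. Hence $w_*<0.2785$ and $1<E_*<1.28$.

On $(0,E_*)$, the function

$$
E^2\rho'(E)=4w_*-5\left[\frac{E}{2\cosh(E/2)}\right]^2
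$$

is decreasing. At $E=1$ it is at least $(4-e)/(e+1)^2>0$, because $w_*\ge w(1)$. Beyond $E_*$, $\rho=1/(e^E+1)$ decreases. Thus $\rho$ has a single maximum, located at some $E\ge1$. Since $\rho\le1/(e^E+1)$ everywhere, $\rho_{\max}\le1/(e+1)<0.269$.

Write $w=\frac E2\big(1-\tanh\frac E2\big)$. The Taylor upper bounds for $\tanh$ give, on $[0,1.28]$,

$$
w\ge\frac E2-\frac{E^2}4+\frac{E^4}{48}-\frac{E^6}{480}\ge\frac E2-\frac{E^2}4 .
$$

Integrating $0.2785$ minus the first polynomial over $[0,1.28]$ yields $\int w_2\,dE<0.11$. Therefore

$$
A_+-A_-=\int_0^\infty(w-4w_2)\,dE>\frac{\pi^2}{12}-0.44>0.382 .
$$

The second polynomial, together with $4w_*/5<0.2228$, gives $E_0<0.671$ and

$$
A_-\le5\int_0^{0.671}\Big(0.2228-\frac E2+\frac{E^2}4\Big)_+dE<0.311 .
$$

Thus $A_+-2A_->0.071$, while $\frac12E_0^2\rho_{\max}<0.061$. This proves Eq. (30).

## APPENDIX D: CAVITIES WITH TWO WALLS

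Fix $\kappa>0$ and impose $\psi(2\ell)=e^{i\phi}\psi(0)$ on the operator (A1). Denote the positive eigenvalues by $E_i^\phi$, and set $F_\phi(\kappa)=\sum_i\ln(1+e^{-E_i^\phi})$. By App. A, the shell has $\ln Z=4\sum_\kappa\kappa F_\pi(\kappa)$. We first show that $F_\pi\le F_\phi$ for every $\phi$.

By Floquet theory [26], the eigenvalues, with multiplicity, are the zeros of $\Delta(E)-2\cos\phi$, where $\Delta$ is the trace of the transfer matrix. We may therefore take $0\le\phi\le\pi$. The function $\Delta$ is even and entire of exponential type, with $\Delta(0)=2\cosh\big(\kappa\int_0^{2\ell}dx/a\big)>2$. Hadamard's factorization gives

$$
D_\phi(z)\equiv\Delta(i\sqrt z)-2\cos\phi=D_\phi(0)\prod_i\left[1+\frac z{(E_i^\phi)^2}\right].
$$

Hence $1/D_\phi$ is completely monotone for $z>0$. The same is then true of

$$
\sum_i\frac1{z+(E_i^\phi)^2}-\sum_i\frac1{z+(E_i^\pi)^2}=-\frac{\partial}{\partial z}\int_\phi^\pi\frac{2\sin\phi'}{D_{\phi'}(z)}\,d\phi' .
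$$

Bernstein's theorem and uniqueness of the Laplace transform imply $\sum_ie^{-t(E_i^\phi)^2}\ge\sum_ie^{-t(E_i^\pi)^2}$ for all $t>0$. The inequality $F_\pi\le F_\phi$ now follows from

$$
\ln(1+e^{-E})=\int_0^\infty\frac{dt}{\sqrt{4\pi t^3}}\Big[\sum_{j\ge1}(-1)^{j+1}e^{-j^2/4t}\Big]e^{-tE^2},
$$

in which the alternating sum is positive.

Next, repeat the reflected function $a$ over $J$ periods. The antiperiodic problem on $[0,2J\ell]$ is the direct sum of the $J$ problems with $e^{iJ\phi}=-1$. Its value of $F$ is therefore at least $JF_\pi$.

Change the boundary conditions to $v(0)=u(2J\ell)=0$. The two problems are self-adjoint extensions of one symmetric operator with deficiency indices $(2,2)$, so their numbers of eigenvalues in $(0,E)$ differ by at most two. The new problem is that of Sec. III for a compactly supported profile with $\int a^3dy=JV_{\rm opt}/2\pi$. Its function $F^{(J)}$ thus satisfies

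$$
JF_\pi(\kappa)\le F^{(J)}(\kappa)+2\ln2 .
$$

By Eq. (25), for every finite $\kappa_{\max}$,

$$
4\sum_{\kappa=1}^{\kappa_{\max}}\kappa F_\pi(\kappa)\le\frac{7\pi^2}{180}V_{\rm opt}+\frac{4\ln2}{J}\,\kappa_{\max}(\kappa_{\max}+1).
$$

Letting first $J\to\infty$ and then $\kappa_{\max}\to\infty$ proves Eq. (7) for the shell.
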